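\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Allen--Cahn half-space theorems and Ricci curvature]
{Half-space theorems for the Allen--Cahn equation under nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be any complete manifold with nonnegative Ricci curvature. We show that the only bounded, non-constant Allen--Cahn solutions on $M\times\R$ with nodal set on one side of a slice are the horizontal heteroclinics. On a manifold with nonnegative Ricci curvature that is not assumed to be a product, a nodal set avoiding a horoball forces a splitting in dimensions two and three. This fails in every higher dimension.
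\end{abstract}

\maketitle

\section{Introduction}

Hoffman and Meeks \cite{HM} showed that planes are the only properly immersed minimal surfaces lying in a half-space of $\R^3$. Rosenberg, Schulze, and Spruck \cite{RSS} studied the same problem in Riemannian products $M\times\R$. They obtained a half-space theorem when $M$ is recurrent and has bounded curvature. They also proved that positive entire minimal graphs are constant when $\Ric_M\ge0$ and the sectional curvature is bounded below. Ding \cite{Ding} and Colombo, Magliaro, Mari, and Rigoli \cite{CMMR} later removed the bound on the sectional curvature. The restriction to graphs cannot simply be dropped, as the catenoid in $\R^3\times\R$ shows.

We consider this Riemannian half-space problem for the Allen--Cahn equation
\begin{equation}\label{eq:AC}
\Delta u=u^3-u,
\end{equation}
whose heteroclinic profile is $H(t)=\tanh(t/\sqrt2)$. In $\R^n$, solutions with nodal set in a half-space were shown to be one-dimensional by Hamel, Liu, Sicbaldi, Wang, and Wei \cite{HLSWW} for $n\le3$, and by Lee \cite{Lee} for all $n$. The proof in \cite{Lee} relies on the monotonicity formula, the rigidity of stationary cones, and Wang's Allard-type theorem \cite{Wang}. These tools are not available when only the Ricci curvature is controlled. The question is whether the conclusion survives. Our main theorem says that it does.

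\begin{theorem}\label{thm:main}
Let $M$ be a complete connected Riemannian manifold with $\Ric\ge0$, and let $u$ be a bounded, non-constant solution of \eqref{eq:AC} on $M\times\R$. If $u$ has no zero in $M\times(-\infty,0]$, then $u(x,t)=\pm H(t-a)$ for some $a>0$.
\end{theorem}

No assumption is made on the dimension, sectional curvature, injectivity radius or volume growth of $M$, or on the stability or energy of $u$.

The problem also has an intrinsic form, in which no product structure is given. A ray $\gamma$ in a complete manifold $X$ has the Busemann function $b(z)=\lim_{s\to\infty}(s-\dist(z,\gamma(s)))$, and the horoball $\{b>0\}$ takes the place of a half-space. Here the answer depends on the dimension.

\begin{theorem}\label{thm:horo}
\textup{(i)} Let $X$ be complete and connected, with $\Ric\ge0$ and
\begin{equation}\label{eq:growth}
\int_1^\infty\frac{R^2}{|B_R|}\,dR=\infty.
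\end{equation}
The last condition is automatic if $\dim X\le3$. If a bounded, non-constant solution $u$ of \eqref{eq:AC} has no zero in some horoball, then $X$ is isometric to a product $M\times\R$ on which $u(x,t)=H(t)$.

\textup{(ii)} For every $n\ge4$ and $\varepsilon>0$ there is a complete $n$-manifold with $\Ric\ge0$ and $|B_R|=O(R^{3+\varepsilon})$ which contains no line, but carries a bounded, non-constant solution with no zero in a horoball.
\end{theorem}

We know of no earlier formulation or treatment of these two questions. The closest Riemannian results are the splitting theorems of Farina, Mari, and Valdinoci \cite{FMV}, which require stability together with parabolicity or a bound on the energy growth. Theorem~\ref{thm:main} also contains Gibbons' conjecture on $M\times\R$, in which the nodal set lies in a slab. In $\R^n$ that conjecture was proved in \cite{BBG,BHM,Farina}.

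The proof of Theorem~\ref{thm:main} starts with monotonicity in $t$. We use moving planes, arranged as in \cite[Section~3]{Lee}; see also \cite{BCN}. Since we cannot take limits of translates, the critical position is excluded by a differential inequality on $M$. The same inequality shows that $u$ is close to a fixed heteroclinic over most of a large ball. A lower energy bound, which uses only $\Ric\ge0$, then shows that the nodal set grows at most linearly. A Caccioppoli inequality completes the argument. No geometric measure theory is needed.

\textbf{AI disclosure.} This manuscript was written by an AI system and has not been checked by a human referee.

\section{Preliminaries}

In this section $X$ is a complete connected $n$-manifold with $\Ric\ge0$, and $u$ is a bounded, non-constant solution of \eqref{eq:AC} on $X$. We put $Z=\{u=0\}$ and $\sigma=\int_\R H'^2$, and note that
\[
H'=\tfrac1{\sqrt2}(1-H^2),\qquad H''=-\sqrt2\,HH'.
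\]
We freely use Bishop--Gromov volume comparison, the Omori--Yau maximum principle, and Laplacian comparison in the barrier and distributional senses. We also need the following standard estimates.

\begin{theorem}[Buser \cite{Buser}, Saloff-Coste \cite{SC1,SC2}]\label{thm:std}
There are $C,p>0$, depending only on $n$, with the following properties.
\begin{enumerate}
\item[(a)] If a Lipschitz function $f$ vanishes on at least half of a ball $B_r$, then $\int_{B_r}|f|\le Cr\int_{B_r}|\nabla f|$.
\item[(b)] If $f\ge0$ is weakly superharmonic in $B_{2r}$, then $(\fint_{B_r}f^p)^{1/p}\le C\inf_{B_r}f$.
\item[(c)] If $f\ge0$ solves $\Delta f=cf$ in $B_{2r}$, with $r\le1$ and $|c|\le2$, then $\sup_{B_r}f\le C\inf_{B_r}f$.
\end{enumerate}
\end{theorem}

The gradient bound in the next lemma is Modica's inequality \cite{Modica}; see \cite{RR} for manifolds. We give the proof to make clear that bounded geometry is not needed.

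\begin{lemma}\label{lem:v}
We have $|u|<1$ and $Z\ne\emptyset$. The function $v=H^{-1}(u)$ satisfies
\begin{equation}\label{eq:v}
\Delta v=-\sqrt2\,u\,(1-|\nabla v|^2),\qquad|\nabla v|\le1,
\end{equation}
and, with constants $c,C>0$ depending only on $n$,
\begin{equation}\label{eq:dist}
|v|\ge c\dist(\cdot,Z)-C.
\end{equation}
\end{lemma}

\begin{proof}
The Omori--Yau principle gives $|u|\le1$, and the strong maximum principle makes this strict. The equation for $v$ follows by substitution.

Put $P=|\nabla v|^2$. Where $P>1$, Bochner's formula and $|\nabla^2v|^2\ge(\Delta v)^2/n$ give
\[
\tfrac12\Delta P-\sqrt2\,u\,\nabla v\cdot\nabla P
\ge\tfrac2nu^2(P-1)^2+(1-u^2)P(P-1)\ge\tfrac1n(P-1)^2.
\]
In terms of $f=-(1+P)^{-1/2}$, this implies
\[
\frac{(P-1)^2}{n(1+P)^2}\le(1+P)^{-1/2}\Delta f+3|\nabla f|^2+2\sqrt2\,|\nabla f|.
\]
If $\sup P>1$, an Omori--Yau sequence for $\sup f$ contradicts this inequality.

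Next let $r_0=n+2$ and suppose that $u>0$ on $\overline{B_{r_0}(z)}$. Put $\rho=\dist(\cdot,z)$ and $y=1-\rho^2/r_0^2$. In this ball,
\[
\Delta y^2\ge r_0^{-2}\bigl(8-(4n+8)y\bigr)\ge-\tfrac12y^2.
\]
At a minimum point of $u/y^2$ we therefore have $\Delta u\ge-u/2$, that is, $u\ge1/\sqrt2$. Hence $u(z)\ge1/\sqrt2$.

Now suppose that $u>0$ on $\overline{B_{r+r_0}(z)}$. By the previous step, $\Delta(1-u)=u(1+u)(1-u)\ge1-u$ in $B_r(z)$. Since $\Delta\cosh(\rho/\sqrt n)\le\cosh(\rho/\sqrt n)$, comparison yields
\[
e^{-\sqrt2\,v(z)}\le1-u(z)\le1/\cosh(r/\sqrt n).
\]
The same holds for $-u$. This proves \eqref{eq:dist} and shows that $Z\neq\emptyset$.
\end{proof}

We shall use the following form of the maximum principle. Let $\zeta\ge0$ be bounded and Lipschitz on $X$, and suppose that $\Delta\zeta\ge c\zeta$ weakly in $\{\zeta>0\}$, where $c$ is a bounded function. Fix $z_0\in X$ and put $\phi=e^{-\dist(\cdot,z_0)/2}$. Volumes grow polynomially, so we may test with $\zeta\phi^2$. This gives
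\begin{equation}\label{eq:mp}
\int|\nabla(\zeta\phi)|^2+\int c\,\zeta^2\phi^2\le\frac14\int\zeta^2\phi^2.
\end{equation}

Call a $1$-Lipschitz function $t:X\to\R$ a \emph{height function} if $\Delta t\le0$ weakly and every point is the origin of a ray along which $t$ decreases at unit rate. In particular $|\nabla t|=1$ almost everywhere. The last coordinate of $M\times\R$ is a height function. So is $-b$ for every Busemann function $b$ \cite{CG}. In $\R^n$, the first assertion of the next lemma is contained in \cite[Theorem~3]{HLSWW}.

\begin{lemma}\label{lem:comp}
Let $t$ be a height function, and suppose that $u<0$ in $\{t<0\}$. Then $t-v$ is bounded below. Add a constant to $t$ so that
\begin{equation}\label{eq:norm}
\psi:=t-v\quad\text{satisfies}\quad\inf_X\psi=0.
\end{equation}
Then $G=e^{-\sqrt2\,\psi}$ satisfies, weakly,
\begin{equation}\label{eq:G}
\dv\bigl(H'(t)^2\nabla G\bigr)\ge2H'(t)^2\bigl(1+H(t)\bigr)G\,|\nabla\psi|^2.
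\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:dist} there is $T$ such that $u\le-3/4$ in $\{t\le-T\}$. Let $\zeta=(u-H(t+T))_+$ on this set and $\zeta=0$ elsewhere. The function $H(t+T)$ is a supersolution of \eqref{eq:AC}, and $(s^3-s)'\ge1/2$ for $s\le-3/4$. Thus \eqref{eq:mp} holds with $c=1/2$, and $\zeta\equiv0$. So $t-v\ge-T$ in $\{t\le-T\}$. As $|\nabla v|\le1$, the function $t-v$ is non-increasing along the rays in the definition of a height function. The bound therefore holds on all of $X$.

Under \eqref{eq:norm} we have $u\le H(t)$. Moreover,
\[
0\le1-|\nabla v|^2=2\nabla t\cdot\nabla\psi-|\nabla\psi|^2.
\]
Hence \eqref{eq:v} and $\Delta t\le0$ give
\[
\Delta\psi-2\sqrt2\,H(t)\nabla t\cdot\nabla\psi\le-\sqrt2\,H(t)|\nabla\psi|^2.
\]
The left side equals $H'(t)^{-2}\dv(H'(t)^2\nabla\psi)$, and \eqref{eq:G} follows from the chain rule.
\end{proof}

\section{Monotonicity in the vertical direction}\label{sec:mono}

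In this section and the next, $X=M\times\R$ and $u$ is as in Theorem~\ref{thm:main}. We write $m=\dim M=n-1$. Replacing $u$ by $-u$ if necessary and translating in $t$, we assume \eqref{eq:norm}. Then
\[
u\le H(t),\qquad0\le\psi_t\le2.
\]
Balls of $M$ are denoted by $B$, and balls of $X$ by $\B$.

Define a function on $M$ by
\[
\kappa(x)=\int_\R G(x,t)H'(t)^2\,dt\in(0,\sigma].
\]
By \eqref{eq:v} and elliptic estimates, the derivatives of $v$ are bounded on $K\times\R$ for each compact $K\subset M$. So $\kappa$ is smooth, and integrating \eqref{eq:G} in $t$ gives
\begin{equation}\label{eq:kappa}
\Delta_M\kappa\ge2\int_\R H'(t)^2\bigl(1+H(t)\bigr)G\,\psi_t^2\,dt.
\end{equation}

\begin{theorem}\label{thm:mono}
We have $u_t>0$ on $M\times\R$.
\end{theorem}

\begin{proof}
For $t<\lambda$ put $w_\lambda(x,t)=u(x,2\lambda-t)-u(x,t)$. Then $\Delta w_\lambda=c\,w_\lambda$ with $-1\le c\le2$. Moreover, $c\ge1/2$ at points where $w_\lambda<0$ and $u\le-3/4$.

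\medskip
\noindent\textbf{Claim 1.} If $w_\lambda\ge0$ on $\{u>-3/4,\ t\le\lambda-1/2\}$, then $w_\lambda\ge0$ on $\{t<\lambda\}$.

\begin{proof}
Apply \eqref{eq:mp} to $\zeta=(-w_\lambda)_+$, extended by zero. Let $S=\{\lambda-1/2<t<\lambda\}$. Since $\zeta$ vanishes at $t=\lambda$, we have $\int_S|\partial_t(\zeta\phi)|^2\ge4\int_S\zeta^2\phi^2$. The left side of \eqref{eq:mp} is thus at least $3\int_S\zeta^2\phi^2+\frac12\int_{X\setminus S}\zeta^2\phi^2$. Hence $\zeta\equiv0$.
\end{proof}

\noindent\textbf{Claim 2.} If $w_\lambda\ge0$ on $\{t<\lambda\}$, then $w_\lambda$ has a positive lower bound on $\{u>-3/4,\ t\le\lambda-1/4\}$.

\begin{proof}
Otherwise $w_\lambda(x_j,t_j)\to0$ along a sequence in this set. The numbers $t_j$ are bounded, because $u\le H(t)$. Chaining Theorem~\ref{thm:std}(c), we obtain
\begin{equation}\label{eq:chain}
\sup_{B_R(x_j)}w_\lambda(\cdot,\lambda-1)\to0\qquad\text{for every fixed }R.
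\end{equation}
The values $\psi(x_j,t_j)$ are bounded and $\psi_t\ge0$, so $\kappa(x_j)\ge\delta$ for some $\delta>0$. Let $y_j$ be a maximum point of $\kappa-\sigma R^{-2}\dist(\cdot,x_j)^2$. Then
\begin{equation}\label{eq:yj}
y_j\in B_R(x_j),\qquad\kappa(y_j)\ge\delta,\qquad\Delta_M\kappa(y_j)\le2m\sigma R^{-2}.
\end{equation}

Choose $K$ with $\int_{-\infty}^{-K}H'^2\le\delta/2$. Since $G\le1$ and $G_t\le0$, we get $\sigma G(y_j,-K)\ge\delta/2$. It follows that $\psi$ and $v$ are bounded on $\{y_j\}\times[\lambda-1,\lambda+1]$, independently of $j$ and $R$. By \eqref{eq:chain}, $v(y_j,\lambda+1)-v(y_j,\lambda-1)\to0$, that is,
\[
\int_{\lambda-1}^{\lambda+1}\psi_t(y_j,t)\,dt\to2.
\]
Now \eqref{eq:kappa} gives $\liminf_j\Delta_M\kappa(y_j)\ge c_0$, where $c_0>0$ does not depend on $R$. For large $R$ this contradicts \eqref{eq:yj}.
\end{proof}

Claim 1 shows that $w_\lambda\ge0$ whenever $H(\lambda)\le-3/4$. The set of $\lambda$ with $w_\lambda\ge0$ is closed. If it contains $\lambda$, then Claim 2 and the bound $|u_t|\le1$ verify the hypothesis of Claim 1 for all slightly larger values. Hence $w_\lambda\ge0$ for every $\lambda$, and so $u_t\ge0$. Finally, $u_t$ solves the linearized equation, and it is not identically zero because $-1<u\le H(t)$. Therefore $u_t>0$.
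\end{proof}

\section{Proof of the main theorem}

Fix $o\in M$, and write $B_R=B_R(o)$, $V(R)=|B_R|$ and $d=\dist(\cdot,o)$. Put
\[
\mu=H'(v)^2,\qquad d\nu=\mu\,v_t\,dx\,dt.
\]
By Theorem~\ref{thm:mono}, $0<v_t\le1$, so $s=v$ is a coordinate on each vertical line. In this coordinate $d\nu=H'(s)^2\,dx\,ds$. In particular $\nu(B_R\times\R)\le\sigma V(R)$.

We first show that $u$ is close to $H(t)$ on average.

\begin{lemma}\label{lem:avg}
For every $k>0$, we have $\nu\bigl(\{\psi>k\}\cap(B_R\times\R)\bigr)=o(V(R))$ as $R\to\infty$.
\end{lemma}

\begin{proof}
We begin by checking that $\inf_M\psi(\cdot,t_0)=0$ for every $t_0$. On $\{t\le t_0\}$, the function
\[
\varrho=\sqrt{1+d^2}+(m+1)\int_t^{t_0}H'(\tau)^{-2}\int_{-\infty}^\tau H'(a)^2\,da\,d\tau
\]
is positive and proper, and $\dv(H'(t)^2\nabla\varrho)\le-H'(t)^2$. By \eqref{eq:G}, the maximum of $G-\epsilon\varrho$ is attained on $\{t=t_0\}$. Letting $\epsilon\to0$ and using $G_t\le0$, we find $\sup_MG(\cdot,t_0)=\sup_XG=1$.

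As $t_0$ is arbitrary and $G_t\le0$, it follows that $\sup\kappa=\sigma$. Thus $\sigma-\kappa$ is a nonnegative superharmonic function with infimum zero. Theorem~\ref{thm:std}(b) gives $\fint_{B_R}(\sigma-\kappa)^p\to0$, which is a form of Li's mean value theorem \cite{Li}.

Fix $K$. If $\psi(x,K)>k$, then $\sigma-\kappa(x)\ge(1-e^{-\sqrt2k})\int_K^\infty H'^2$. Such points $x$ therefore fill a volume $o(V(R))$ in $B_R$. Over any other point, $\psi>k$ implies $v>K-k$. The measure in the statement is thus at most $o(V(R))+V(R)\int_{K-k}^\infty H'^2$. Let $K\to\infty$.
\end{proof}

The next lemma comes from the conservation law for vertical translations, which also underlies Gui's Hamiltonian identities \cite{Gui}.

\begin{lemma}\label{lem:cacc}
Let $g:[0,\infty)\to[0,\infty)$ be continuous, monotone and piecewise polynomial with finitely many pieces, and suppose that $g'\ne0$ where $g>0$. Assume that $|v|\ge c|t|-C$ on $\{g(\psi)>0\}$, locally uniformly in $x$. Then every $\phi\in\operatorname{Lip}_c(M)$ satisfies
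\begin{equation}\label{eq:cacc}
\int|g'(\psi)|\,\phi^2\mu\,|\nabla\psi|^2\,dx\,dt
\le16\int_{\{g(\psi)>0\}}\frac{g(\psi)^2}{|g'(\psi)|}\,|\nabla\phi|^2\,d\nu.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:AC}, the vector field
\[
J=\Bigl(\tfrac12|\nabla u|^2+\tfrac14(1-u^2)^2\Bigr)\partial_t-u_t\nabla u
=\mu\Bigl(\tfrac12(1+|\nabla v|^2)\partial_t-v_t\nabla v\Bigr)
\]
is divergence free. Its horizontal part is $\mu v_t\nabla_x\psi$. Since $\nabla\psi=\partial_t-\nabla v$,
\[
J\cdot\nabla\psi=\tfrac12\mu(1+v_t)\bigl(1-2v_t+|\nabla v|^2\bigr)
=\tfrac12\mu(1+v_t)|\nabla\psi|^2.
\]
Test $\dv J=0$ with $g(\psi)\phi^2$. This is allowed because all integrands decay exponentially in $|t|$. We obtain
\[
\tfrac12\int|g'(\psi)|\phi^2\mu|\nabla\psi|^2
\le2\int g(\psi)\,|\phi|\,|\nabla\phi|\,\mu\,v_t\,|\nabla\psi|.
\]
The Cauchy--Schwarz inequality and $v_t^2\le v_t$ give \eqref{eq:cacc}.
\end{proof}

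The following lower energy bound takes the place of the monotonicity formula. It is a diffuse version of the familiar fact that the distance to a minimal hypersurface is superharmonic, away from the hypersurface, when $\Ric\ge0$.

\begin{lemma}\label{lem:dens}
There is $c(n)>0$ such that $\fint_{\B_r(z)}\mu\ge c(n)/r$ for all $z\in Z$ and $r\ge1$.
\end{lemma}

\begin{proof}
Let $\Xi''=H'^2$ with $\Xi(0)=\Xi'(0)=0$, and put $f=\Xi(v)$. The function $\Xi'(v)$ has the sign of $u$, and $|\Xi'|\le\sigma/2<1$. So \eqref{eq:v} and \eqref{eq:dist} give
\begin{equation}\label{eq:f}
\Delta f\le\mu,\qquad f\ge0,\qquad c\dist(\cdot,Z)-C\le f\le\dist(\cdot,Z).
\end{equation}

Let $z\in Z$, and let $U\in W^{1,2}_0(\B_{2r}(z))$ solve $-\Delta U=\mu$. Then $U\ge0$. The torsion function of $\B_{2r}(z)$ is at most $\frac12(4r^2-(t-t(z))^2)$, and hence $\int U\le2r^2\int_{\B_{2r}(z)}\mu$. Apply Theorem~\ref{thm:std}(b) to the superharmonic function $f+U$, and bound its infimum by its mean over $\B_{\delta r}(z)$. For every $\delta\in(0,1)$ this gives
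\begin{equation}\label{eq:wh}
\Bigl(\fint_{\B_r(z)}f^p\Bigr)^{1/p}\le C\delta r+C\delta^{-n}r^2\fint_{\B_{2r}(z)}\mu.
\end{equation}

Set $\theta(r)=\inf_{z\in Z}r\fint_{\B_r(z)}\mu$ and $\gamma=40^{-n}$. Let $r\ge r_1/\gamma$, where $r_1=r_1(n)\ge1$ is large. We distinguish two cases.

Suppose first that some $y\in\B_{r/2}(z)$ has $\dist(y,Z)\ge2\gamma r$. By \eqref{eq:f}, $f\ge c\gamma r/2$ on $\B_{\gamma r}(y)$. The left side of \eqref{eq:wh} is then at least $c'(n)r$. Choosing $\delta=\delta(n)$ small, we obtain $2r\fint_{\B_{2r}(z)}\mu\ge\epsilon(n)>0$.

In the other case, each ball $\B_{3\gamma r}(y)$ with $y\in\B_{r/2}(z)$ lies between $\B_{\gamma r}(z')$ and $\B_{5\gamma r}(z')$ for some $z'\in Z$. The mean of $\mu$ over such a ball is at least $5^{-n}\theta(\gamma r)/(\gamma r)$. A maximal disjoint family of these balls lies in $\B_{2r}(z)$. Its total volume is at least $2^{-n}|\B_{r/2}(z)|\ge8^{-n}|\B_{2r}(z)|$. Hence $r\fint_{\B_{2r}(z)}\mu\ge\theta(\gamma r)$.

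We have shown that $\theta(2r)\ge\min\{\epsilon(n),\theta(\gamma r)\}$ for $r\ge r_1/\gamma$. On $[1,2r_1/\gamma]$ the function $\theta$ is bounded below by a dimensional constant, because $\mu\ge H'(1)^2$ on $\B_1(z)$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We must show that $\psi\equiv0$. We first bound its growth.

\medskip
\noindent\textbf{Claim.} There is a constant $C$ such that
\begin{equation}\label{eq:lin}
|t|+\psi\le C\bigl(1+d(x)+|v|\bigr)\qquad\text{on }M\times\R.
\end{equation}

\begin{proof}
Let $S_R=B_{2R}\times(R,3R)$. We show that
\begin{equation}\label{eq:small}
\int_{S_R}\mu=o(V(R)).
\end{equation}
Since $1=v_t+\psi_t$, we have $\mu\le2\mu v_t+2\mu|\nabla\psi|^2$. Therefore
\[
\int_{S_R}\mu\le2\nu(S_R)+2\int_{S_R\cap\{\psi<4R\}}\mu|\nabla\psi|^2+\int_{S_R\cap\{\psi\ge4R\}}\mu.
\]
At each point of $S_R$, either $\psi>1$ or $v>R-1$. So the first term is $o(V(R))$ by Lemma~\ref{lem:avg}. In the last term $v\le-R$, so this term is $o(V(R))$ as well.

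For the middle term, apply Lemma~\ref{lem:cacc} with
\[
g(\tau)=(4R-\tau)_++4R(1-\tau)_+
\]
and a cut-off function equal to $1$ on $B_{2R}$ and vanishing outside $B_{4R}$. Here $|g'|\ge1$ on $(0,4R)$. The quotient $g^2/|g'|$ is at most $16R$ on $(0,1)$ and at most $16R^2$ on $(1,4R)$. The middle term is thus bounded by
\[
CR^{-1}V(4R)+C\,\nu\bigl(\{\psi>1\}\cap(B_{4R}\times\R)\bigr)=o(V(R)).
\]
This proves \eqref{eq:small}.

If $u$ had a zero $z\in B_R\times\{2R\}$, then $\B_R(z)\subset S_R$ and $|\B_R(z)|\ge cRV(R)$. Lemma~\ref{lem:dens} would give $\int_{S_R}\mu\ge cV(R)$. Hence, for all $R$ larger than some $R_0$, the connected set $B_R\times\{2R\}$ contains no zero. Since $Z\neq\emptyset$ and $u_t>0$, we may enlarge $R_0$ so that $u>0$ on this set.

By monotonicity, $u>0$ wherever $t>2d(x)+2R_0$. At such points $\dist(\cdot,Z)\ge(t-2d(x)-2R_0)/3$. Now \eqref{eq:dist} gives $t\le C(1+d(x)+|v|)$ on all of $X$. As $t\ge v$ and $\psi=t-v$, the claim follows.
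\end{proof}

By \eqref{eq:lin}, the pair $(x,s)=(x,v)$ is a global coordinate system with range $M\times\R$. Write $\Psi(x,s)$ for $\psi$ in these coordinates, and $D=(\nabla_x,\partial_s)$. The chain rule gives
\[
\Psi_s=\frac{\psi_t}{v_t}\ge0,\qquad\nabla_x\Psi=\frac{\nabla_x\psi}{v_t},\qquad\frac1{v_t}=1+\Psi_s.
\]
Consequently
\[
\mu|\nabla\psi|^2\,dx\,dt=e\,d\nu,\qquad\text{where}\quad e=\frac{|D\Psi|^2}{1+\Psi_s}.
\]
Treating $|D\Psi|\le1$ and $|D\Psi|>1$ separately, we see that
\begin{equation}\label{eq:e}
|D\Psi|\le\sqrt{2e}+2e.
\end{equation}

Fix $k>0$ and set
\[
f=(\Psi-k)_+,\qquad I(R)=\int_{B_R\times\R}f^2\,d\nu.
\]
By \eqref{eq:lin}, $I(R)\le CR^{m+2}$ for $R\ge1$. We shall see that $I$ grows faster than any power unless it vanishes.

Let $\delta\in(0,1)$; the constants $C$ below do not depend on $\delta$. Since $\Psi_s\ge0$, Lemma~\ref{lem:avg} shows that $\{x\in B_{2R}:f(x,1)>0\}$ has volume $o(V(R))$. Cover $B_R$ by balls of radius $\delta R$, centered in $B_R$, with bounded overlap. Each has volume at least $c\delta^mV(R)$. So for large $R$ and all $s\le1$, the function $f(\cdot,s)$ vanishes on at least half of each ball. Theorem~\ref{thm:std}(a) then yields
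\[
\int_{B_R}f(\cdot,s)^2\le C\delta R\int_{B_{2R}}|\nabla_xf^2(\cdot,s)|\qquad(s\le1).
\]
In the vertical direction, $f_s\ge0$, and $\int_s^\infty H'^2\le CH'(s)^2$ for $s\ge0$. Hence
\[
\int_\R f^2H'^2\,ds\le\sigma\int_0^1f^2\,ds+C\int_0^\infty\partial_s(f^2)\,H'^2\,ds.
\]
Together these give, for large $R$,
\begin{equation}\label{eq:FK}
I(R)\le C\delta R\int_{B_{2R}\times\R}f\,|Df|\,d\nu.
\end{equation}

By \eqref{eq:lin}, Lemma~\ref{lem:cacc} applies to $g(\tau)=(\tau-k)_+$ and to $g(\tau)=(\tau-k)_+^2$. It gives
\[
\int_{(B_{2R}\times\R)\cap\{f>0\}}e\,d\nu\le\frac{C}{R^2}I(4R),\qquad
\int_{B_{2R}\times\R}fe\,d\nu\le\frac C{R^2}\int_{B_{4R}\times\R}f^3\,d\nu.
\]
Split the last integral at $|s|=R$. Using \eqref{eq:lin} and the exponential decay of $H'$, we bound it by $CR\,I(4R)+Ce^{-R}V(R)$. Inserting these estimates and \eqref{eq:e} into \eqref{eq:FK}, we arrive at
\[
I(R)\le C\delta\,I(4R)+o(1)\qquad\text{as }R\to\infty.
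\]

Suppose that $I\not\equiv0$. Since $I$ is non-decreasing, the error term can be absorbed, and $I(4R)\ge(2C\delta)^{-1}I(R)$ for all large $R$. If $2C\delta<4^{-m-2}$, this contradicts $I(R)\le CR^{m+2}$. Thus $\psi\le k$ for every $k>0$, and so $u=H(t)$. Undoing the change of sign and the translation completes the proof.
\end{proof}

\section{Solutions with no zero in a horoball}

\begin{proof}[Proof of Theorem~\ref{thm:horo}\textup{(i)}]
A horoball is an increasing union of balls and is therefore connected. We may thus assume that $u<0$ in it. Apply Lemma~\ref{lem:comp} to the height function $-b$, and let $t$, $\psi$ and $G$ be normalized as there. Put $d\omega=H'(t)^2\,d\mathrm{vol}$.

Let $\phi\ge0$ be Lipschitz with compact support. Testing $\Delta t\le0$ with $\phi\int_t^\infty H'^2$ gives $\int\phi\,d\omega\le\sigma\int|\nabla\phi|$. Hence $\omega(B_R)\le C|B_R|/R$. By \eqref{eq:growth}, the numbers $a_j=4^j/\omega(B_{2^{j+1}})$ satisfy $A_N=\sum_{j=0}^Na_j\to\infty$.

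Let $\phi_N$ be the radial function which equals $1$ on $B_1$, decreases linearly by $a_j/A_N$ across $B_{2^{j+1}}\setminus B_{2^j}$ for $0\le j\le N$, and vanishes further out. Then $\phi_N\to1$ locally uniformly, and $\int|\nabla\phi_N|^2\,d\omega\le1/A_N$. Testing \eqref{eq:G} with $G\phi_N^2$ and using $0<G\le1$, we get
\[
\int\phi_N^2|\nabla G|^2\,d\omega\le4/A_N\to0.
\]
So $\psi\equiv0$. Then $|\nabla v|=1$, and $\Delta v=0$ by \eqref{eq:v}. Bochner's formula shows that $\nabla v$ is parallel. Therefore $X=M\times\R$, with $v$ as the last coordinate.
\end{proof}

The counterexample is a variant of the warped products of Kasue and Washio \cite{KW}, with the warping confined to a slab.

\begin{proof}[Proof of Theorem~\ref{thm:horo}\textup{(ii)}]
It suffices to treat $n=4$, since we can then multiply by a flat torus. Choose $\beta\in(0,1/4)$ with $4-4\beta\le3+\varepsilon$. Let $N$ be $\R^3$ with the metric
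\[
g_N=dr^2+f(r)^2g_{S^2},\qquad f(r)=\int_0^r(1+\tau^2)^{-\beta}\,d\tau.
\]
Then $f$ is comparable to $r(1+r)^{-2\beta}$, and $0<f'\le1$. The Ricci eigenvalues are $-2f''/f$ and $-f''/f+(1-f'^2)/f^2$. Hence
\[
\Ric_N\ge c(1+r)^{-2}g_N.
\]

As $\beta<1/4$, the function $h(r)=\int_r^\infty f(1+f^2)^{-3/2}$ is smooth, positive and bounded on $N$. It satisfies $\Delta_Nh=-3f'(1+f^2)^{-5/2}<0$. The tangential eigenvalues of its Hessian are negative, and the radial one is
\[
h''\le2f'(1+f^2)^{-3/2}\le C(1+r)^{4\beta-3}\le C(1+r)^{-2}.
\]

Let $\chi\in C_c^\infty(-1,1)$ be even, with $0\le\chi\le1$ and $\chi(0)=1$. On $X=N\times\R$ consider
\[
g=g_N+w^2dt^2,\qquad w=1+\delta\chi(t)h(r).
\]
This metric is uniformly equivalent to the product metric. It is therefore complete, and $|B_R|=O(R^{4-4\beta})$. The slices are totally geodesic, with unit normal $\mathbf n=w^{-1}\partial_t$. For $Y$ tangent to a slice,
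\[
\Ric(Y,Y)=\Ric_N(Y,Y)-\frac{\nabla_N^2w(Y,Y)}w,\quad
\Ric(Y,\mathbf n)=0,\quad
\Ric(\mathbf n,\mathbf n)=-\frac{\Delta_Nw}w.
\]
So for small $\delta>0$ we have $\Ric\ge0$ everywhere and $\Ric>0$ on $\{t=0\}$. By the splitting theorem \cite{CG}, $X$ contains no line.

The metric is a product on $\{t\ge1\}$. Hence $\underline u=H((t-1)_+)$ is a weak subsolution of \eqref{eq:AC}, while the constant $1$ is a solution. The method of sub- and supersolutions, applied on an exhaustion of $\{t>0\}$, gives a solution with $\underline u\le u\le1$ that vanishes on $\{t=0\}$. It is positive for $t>0$ by the strong maximum principle. Since $t\mapsto-t$ is an isometry, odd reflection extends it to a solution on $X$ with nodal set $\{t=0\}$.

Finally, $|\nabla t|=1/w\le1$. So $\gamma(s)=(x_0,1+s)$ is a ray for any $x_0\in N$, and its Busemann function satisfies $b\le t-1$. The horoball $\{b>0\}$ thus contains no zero of $u$.
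\end{proof}

\end{document}
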